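\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{observation}{Observation}[section]

\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\one}{\mathbf{1}}

\title{The Sharp Constant in the Competition Complexity of Prophet Secretary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An online algorithm sees $k$ independent copies of each of $n$ rewards in random order and selects one value. The $(1-\epsilon)$-competition complexity is the least $k$ for which it can always earn a $1-\epsilon$ fraction of the expected maximum of a single copy of the instance. Ezra and Garbuz proved that this number is $\Theta(\sqrt{\ln(1/\epsilon)})$, with constant $1/2$ in the lower bound and $8$ in the upper bound.

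We close this gap. The competition complexity is $(1+o(1))\sqrt{\ln(1/\epsilon)/c}$, where $c$ is the value of an explicit entropy minimization problem. We show that finite-dimensional minima converge to $c$ at a polynomial rate, and that $0.998<1/\sqrt c<1.108$. We also find the sharp constant for algorithms that are told the random order in advance: it is $1/\sqrt{\ln 4}\approx0.849$. Thus, knowledge of the order changes the leading term of the competition complexity.
\end{abstract}

\section{Introduction}
A seller who runs a simple mechanism can often make up for its simplicity by attracting more buyers. Bulow and Klemperer~\cite{BK} gave the first result of this kind, and the number of additional buyers that is needed is now called the \emph{competition complexity} of the mechanism. For sequential posted prices, this number compares an online algorithm, which sees $k$ copies of every buyer, with a prophet, who sees one copy and takes the highest value. Matching the prophet exactly is impossible with any fixed $k$~\cite{BCDV}, so one asks for a $1-\epsilon$ fraction of the prophet's value. The answer is $k=\Theta(\ln\ln(1/\epsilon))$ for i.i.d.\ buyers~\cite{BCDV}, and also when the copies of the instance arrive one after another~\cite{BCDEFV}.

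Ezra and Garbuz~\cite{EG} considered buyers who arrive in uniformly random order, as in the prophet secretary problem~\cite{EHLM}. Their main theorem states that the competition complexity of general algorithms is then $\Theta(\sqrt{\ln(1/\epsilon)})$. Their upper and lower bounds differ by a factor of $16$. Since the loss decays exponentially in $k^2$, this leaves the optimal loss with $k$ copies anywhere between roughly $e^{-4k^2}$ and $e^{-k^2/64}$. To the best of our knowledge, neither bound has been improved. The goal of this paper is to find the true exponent.

\subsection{Our Contribution}
We prove that the optimal worst-case relative loss with $k$ copies is
\[
\exp\left(-c\,k^2+O(k^{5/3}\ln^4k)\right),
\]
where $c$ is the infimum of an entropy functional over arrays that we call \emph{staircases} (Definition~\ref{def:stair}). We also consider \emph{order-aware} algorithms, which learn the random arrival order before the first arrival. The lower bound of~\cite{EG} applies to them too. For this class we show that the loss is $4^{-(1+o(1))k^2}$. Table~\ref{tab} restates both results in terms of competition complexity.

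\begin{table}[h!]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
 & Lower Bound~\cite{EG} & Upper Bound~\cite{EG} & Sharp Constant\\
\hline
General & $1/2$ & $8$ & $1/\sqrt c\in(0.998,\,1.108)$, Thm.~\ref{thm:general}\\
\hline
Order-Aware & $1/2$ & $8$ & $1/\sqrt{\ln4}\approx0.849$, Thm.~\ref{thm:aware}\\
\hline
\end{tabular}
\caption{The coefficient of $\sqrt{\ln(1/\epsilon)}$ in the $(1-\epsilon)$-competition complexity, as $\epsilon\to0$.}\label{tab}
\end{table}

Our algorithm and our hard instances meet at the same constant $c$. The interval in the table concerns only the numerical evaluation of this constant, for which we have no closed form. The algorithm posts a non-increasing sequence of prices. We make no attempt to optimize its running time.

\paragraph{Implications of our results.}
The previous bounds do not distinguish between the two classes in Table~\ref{tab}. Ours show that, for small $\epsilon$, an algorithm that does not know the order needs at least $17\%$ more copies than one that does. They also locate the source of this cost. The two-reward instance of~\cite{EG}, with its parameters retuned, gives the sharp constant for order-aware algorithms. Against general algorithms, instances with more rewards give a stronger bound, because the algorithm must decide about intermediate values before it knows how unfavorable the order is.

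\subsection{Our Techniques}
\paragraph{Hard instances.}
We use rewards with values $v_0>\dots>v_m$, each of which except the last may also be zero. We then prescribe an unlikely arrival order with $m$ phases, where in phase $i$ only rewards of value at most $v_i$ arrive. The prophet's probability of getting at most $v_i$ is set slightly below the probability that the first $i$ phases occur. Hence, the algorithm cannot afford to stop in any phase, and it receives nothing if all remaining rewards are zero. A staircase records how many copies remain after each phase, and its cost is the exponent of the probability of this last event.

\paragraph{The algorithm.}
As in~\cite{CSZ,BCDEFV,EG}, we compare the tail probabilities of the algorithm and of the prophet. We take from~\cite{EG} the weights $-\ln F_i$, and the observation that high values are taken care of once every type is reached at least once in expectation. Our new rule is to lower the threshold to the prophet's $e^{-u}$-quantile as soon as an event of probability about $e^{-u}$ has been witnessed. We measure this by an average of inverse probabilities, in the spirit of Ville's test martingales and the method of mixtures~\cite{Vil,Rob}. Such a rule respects the prophet's tails automatically, so the only loss comes from selecting nothing.

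\paragraph{From arrival orders to staircases.}
We bound the probability of selecting nothing separately for every arrival order. The number of types is unbounded, so the algorithm cannot monitor all of them together. We therefore cut the prophet's quantiles into bands, and sample one \emph{leader} type for each band according to its weight there. A leader has very few arrivals between the moment at which the threshold passes its band and the moment at which it passes the last band. The counts of suitable leaders thus nearly form a staircase, whose cost is at least $c$.

\subsection{Further Related Work}
\textbf{Competition complexity.}
Beyond their main theorem, Ezra and Garbuz~\cite{EG} find the order of growth for single-threshold, time-based threshold and activation-based algorithms. The measure has also been studied for correlated rewards~\cite{EGcor} and for cost minimization~\cite{AB}.

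\textbf{Prophet secretary.}
Without added copies, the guarantee of $1-1/e$ from~\cite{EHLM} was improved in a series of works, including~\cite{CSZ,CHLT}. A recent preprint of Singhal~\cite{Sin} identifies the optimal ratio as $0.7226\ldots$. That is the case $k=1$ of the problem that we study for large $k$. The comparison of order-aware and order-unaware algorithms was introduced, for worst-case orders, by Ezra, Feldman, Gravin and Tang~\cite{EFGT}.

\subsection{Organization}
Section~\ref{sec:model} contains the model, the definition of $c$, and three elementary facts that are proved in Appendix~\ref{app}. Section~\ref{sec:general} treats general algorithms, and Section~\ref{sec:aware} treats order-aware algorithms.

\section{Model}\label{sec:model}
\paragraph{Prophet Secretary.}
An instance $F$ consists of independent non-negative rewards $V_1,\dots,V_n$ with known CDFs $F_1,\dots,F_n$. We write $\opt=\max_iV_i$ and assume $0<\E[\opt]<\infty$. The algorithm faces $k$ independent copies of each reward, $N=nk$ in total, in uniformly random order. A copy of $V_i$ has \emph{type} $i$. The \emph{order} $\sigma\in[n]^N$ lists the types as they arrive, and $X_t(i)$ is the number of copies of type $i$ that arrive after step $t$.

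In each step the algorithm sees the type and the value of the arriving reward, and either selects it and stops, or rejects it for good. We denote the selected value by $\ALG$, with $\ALG=0$ if nothing is selected. A \emph{general} algorithm may use its entire history and internal randomness. An \emph{order-aware} algorithm also knows $\sigma$ from the start. The model of~\cite{EG} additionally reveals the index of each copy and a uniform arrival time. Both can be simulated with internal randomness, so the models are equivalent.

\paragraph{Competition Complexity.}
\begin{definition}[\cite{BCDEFV,EG}]
The $(1-\epsilon)$-competition complexity of a class of algorithms is the least $k$ such that, on every instance, some algorithm in the class has $\E[\ALG]\ge(1-\epsilon)\E[\opt]$.
\end{definition}
We mostly work with the optimal loss of general algorithms with $k$ copies,
\[
\epsilon_k=\sup_F\,\inf_{\ALG}\left(1-\frac{\E[\ALG]}{\E[\opt]}\right).
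\]
If the $(1-\epsilon)$-competition complexity is $k\geq 2$, then $\epsilon_k\le\epsilon\le\epsilon_{k-1}$. We define $\epsilon_k^{\mathrm{aw}}$ in the same way for order-aware algorithms.

\paragraph{Simplifying Assumptions and Notations.}
When bounding these losses from above, we may assume that each $F_i$ is continuous. Indeed, the algorithm can add independent uniform noise from $[0,\delta]$ to every value, at a cost of at most $\delta$, and $\delta>0$ is arbitrary. For $u>0$, let $\tau(u)$ be the largest number with $\Pr[\opt\le\tau(u)]=e^{-u}$. We call it the threshold of \emph{level} $u$. The \emph{weight} of type $i$ at this level is $w_i(u)=-\ln F_i(\tau(u))$, and we set $w_i(0)=0$. Each $w_i$ is non-decreasing, and $\sum_iw_i(u)=u$.

All asymptotic notation is uniform over instances and orders. Terms with a zero coefficient, such as $0\ln0$, are zero.

\subsection{Preliminaries}\label{sec:prelim}
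For a non-negative vector $z$, let $|z|=\sum_jz_j$ and $H(z)=|z|\ln|z|-\sum_jz_j\ln z_j\ge0$. Let $\eta(p)=H(p,1-p)$ be the binary entropy. Gibbs' inequality states that
\begin{equation}\label{eq:gibbs}
H(\alpha,\beta)\le\alpha\ln\frac1y+\beta\ln\frac1{1-y}\qquad\text{for all }y\in(0,1).
\end{equation}
For $z\ge z'\ge0$ (coordinatewise), define
\begin{equation}\label{eq:I}
I(z,z')=H(z)-H(z')-H(z-z')=|z|\,\eta\left(\frac{|z'|}{|z|}\right)-\sum_jz_j\,\eta\left(\frac{z'_j}{z_j}\right).
\end{equation}
This function is continuous, homogeneous of degree one, and non-negative by the concavity of $\eta$.

\begin{definition}[Staircase]\label{def:stair}
A staircase with $m\ge1$ steps is a sequence $\one=x^0\ge x^1\ge\dots\ge x^m$ of vectors with coordinates $0,\dots,m$, such that for some $1=r_0\ge r_1\ge\dots\ge r_m=0$ we have $x^i_j=r_j$ whenever $i\ge j$. Its cost is
\[
J(x)=\sum_{i=1}^mr_{i-1}\,I(x^{i-1},x^i).
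\]
Let $c_m$ be the minimum cost of a staircase with at most $m$ steps, and let $c=\inf_mc_m$.
\end{definition}
The minimum exists by compactness. The only staircase with one step is $(1,1),(1,0)$, so $c_1=\ln4$.

A \emph{pattern} of length $q$ on a set $B$ of types is a sequence $Z$ of integer vectors $k\one=Z^0\ge\dots\ge Z^q\ge0$ with coordinates in $B$. It is \emph{completed by step $t$} if each $Z^i$ is the restriction of $X_s$ to $B$ for some $s\le t$. Let $P(Z)>0$ be the probability that $Z$ is completed by step $N$. For any non-increasing sequence of non-negative vectors, integer or not, put
\begin{equation}\label{eq:W}
W(Z)=\sum_{i=1}^qI(Z^{i-1},Z^i)=H(Z^0)-H(Z^q)-\sum_{i=1}^qH(Z^{i-1}-Z^i).
\end{equation}

\begin{lemma}\label{lem:types}
Every pattern $Z$ of length $q$ on $d$ types satisfies $|\ln(1/P(Z))-W(Z)|\le qd\ln(k+1)$.
\end{lemma}

\begin{lemma}\label{lem:stable}
For all $z,z'\in[0,k]^d$, we have $|H(z)-H(z')|\le\ln(edk)\sum_j\lceil|z_j-z'_j|\rceil$.
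\end{lemma}

The last fact bounds the cost of finishing a staircase that has not yet reached zero.

\begin{observation}\label{obs:finish}
Let $q\ge0$, and let $k\one=Y^0\ge\dots\ge Y^q$ have coordinates $0,\dots,q$. Suppose that $Y^i_j=\rho_j$ whenever $i\ge j$, where $k=\rho_0\ge\dots\ge\rho_q\ge0$. Then
\[
c_{q+1}k^2\le\sum_{i=1}^q\rho_{i-1}\,I(Y^{i-1},Y^i)+\rho_q\,k\ln(e(q+2)).
\]
\end{observation}

\section{General Algorithms}\label{sec:general}
This section is devoted to the main theorem.

\begin{theorem}\label{thm:general}
We have $\ln(1/\epsilon_k)=ck^2+O(k^{5/3}\ln^4k)$. As $\epsilon\to0$, the $(1-\epsilon)$-competition complexity of general algorithms is
\[
\sqrt{\frac{\ln(1/\epsilon)}{c}}+O\left((\ln(1/\epsilon))^{1/3}(\ln\ln(1/\epsilon))^4\right).
\]
Moreover, $0.815<c<1.0032$ and $0\le c_m-c=O(\ln^4m/m)$.
\end{theorem}

Section~\ref{sec:alg} gives the algorithm and Section~\ref{sec:hard} gives the hard instances. Section~\ref{sec:const} bounds $c$ and completes the proof.

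\subsection{General Algorithms: Algorithm}\label{sec:alg}
Throughout this subsection, $k$ is larger than a suitable absolute constant, and
\[
M=\lceil k^{1/3}\rceil,\qquad h=M^2\ln^3k,\qquad K=(k+1)^{(M+1)^2}.
\]

\begin{lemma}\label{lem:upper}
We have $\epsilon_k\le\exp\left(-c_Mk^2+O(k^{5/3}\ln^4k)\right)$.
\end{lemma}

Define probability distributions on the types by
\[
\mu_0(i)=8\,w_i(1/8),\qquad\mu_b(i)=\frac{w_i(bh)-w_i((b-1)h)}h\quad\text{for }b\in[M].
\]
Let $a=(a_0,\dots,a_M)$ be a tuple of independent \emph{leaders} $a_b\sim\mu_b$, which need not be distinct. We write $\E_a$ for the expectation over $a$ alone. A pattern is \emph{monitored} by $a$ if its length is at most $M$ and all its types are leaders. Let $L_t(a)$ be the maximum of $1/P(Z)$ over the monitored patterns $Z$ that are completed by step $t$, and let
\[
L_t=\E_a[L_t(a)]/K.
\]
This quantity is non-decreasing in $t$, and is determined by $\sigma(1),\dots,\sigma(t)$. Repeating the last vector of a pattern does not affect its completion, so it suffices to consider patterns of length exactly $M$. Each $a$ monitors at most $2^{M+1}(k+1)^{M(M+1)}\le K$ of these. Bounding the maximum by the sum gives
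\begin{equation}\label{eq:mean}
\E_\sigma[L_N]\le1.
\end{equation}

Starting from $D_0=0$, define
\[
u_t=\max\{1/8,\ \ln L_t-3,\ D_t-3\},\qquad D_{t+1}=D_t+w_{\sigma(t+1)}(u_t).
\]
\emph{The algorithm selects the reward of step $t+1$ if its value exceeds $\tau(u_t)$.} We regard $u_t$ and $D_t$ as defined for all $0\le t\le N$, whether or not the algorithm has stopped. Both are non-decreasing in $t$ and depend only on the first $t$ types. Given $\sigma$, the probability that the first $t$ rewards are rejected is $e^{-D_t}$.

Lemma~\ref{lem:upper} follows from the next two lemmas, since $kh\ln k=O(k^{5/3}\ln^4k)$.

\begin{lemma}\label{lem:dom}
If $D_N\ge\Lambda$ for every order, then $\E[\ALG]\ge(1-9e^{-\Lambda})\E[\opt]$.
\end{lemma}
\begin{proof}
For $u\ge1/8$, let $A_u$ be the event that the algorithm reaches a step in which it uses a level above $u$. This can happen in two ways. The first is that $L_N>e^{u+3}$, which has probability at most $e^{-u-3}$ by~\eqref{eq:mean}. The second is that the algorithm rejects the first $t$ rewards, where $t$ is the first index with $D_t>u+3$. This has probability at most $e^{-u-3}$ given any $\sigma$. Hence
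\begin{equation}\label{eq:Au}
\Pr[A_u]\le2e^{-u-3}\le e^{-u}/10.
\end{equation}
We show that $\Pr[\ALG>v]\ge(1-9e^{-\Lambda})\Pr[\opt>v]$ for all $v\ge0$. Integrating over $v$ then proves the lemma.

\paragraph{Case 1: $v\ge\tau(1/8)$.}
Fix a type $i$, and consider the second of its copies to arrive. It is preceded by one reward of type $i$, and by each reward of another type with probability $2/(k+1)$. A reward of type $j$ exceeds $\tau(1/8)$ with probability at most $w_j(1/8)$. So the probability that some preceding reward exceeds $\tau(1/8)$ is at most $2\sum_jw_j(1/8)=1/4$. If this does not happen and $A_{1/8}$ does not occur, then the second copy is reached. By~\eqref{eq:Au}, the expected number of copies of $i$ that are reached is at least $2(1-1/4-1/10)>1$.

Reaching a reward is independent of its value, and every reached value above $v$ is selected. Thus $\Pr[\ALG>v]\ge\sum_i\Pr[V_i>v]\ge\Pr[\opt>v]$.

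\paragraph{Case 2: $v<\tau(1/8)$.}
Write $\Pr[\opt\le v]=e^{-u}$ with $u\in[1/8,\infty]$. Selecting a value of at most $v$ requires a threshold below $v$, and therefore a level above $u$ (which is impossible if $u=\infty$). Selecting nothing has probability at most $e^{-\Lambda}$. By~\eqref{eq:Au}, we get $\Pr[\ALG>v]\ge\Pr[\opt>v]-e^{-\Lambda}$. This suffices, because $\Pr[\opt>v]\ge1-e^{-1/8}>1/9$.
\end{proof}

\begin{lemma}\label{lem:weight}
For every order, $D_N\ge c_Mk^2-O(kh\ln k)$.
\end{lemma}
\begin{proof}
Fix an order. Since $c_M\le\ln4<2$, we may assume that $D_N\le2k^2$. For $b\in[M]$, let $s_b$ be the largest $t\le N$ with $u_t<bh$. It exists because $u_0=1/8$. We have $s_1\le\dots\le s_M$, and
\begin{equation}\label{eq:sb}
\ln L_{s_b}\le bh+3,\qquad D_{s_b}\le bh+3.
\end{equation}

\paragraph{Step 1: Choosing the leaders.}
For a tuple $a$ and $b\in[M]$, let
\[
\nu_b=X_{s_M}(a_b),\qquad\ell_b=X_{s_b}(a_b)-\nu_b\ge0.
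\]
Every step from $s_b+2$ onwards uses a level of at least $bh$. Also, $w_i(u)\ge h\sum_{b\in[M]:\,bh\le u}\mu_b(i)$. Therefore, for all $t\ge s_M$,
\[
D_t\ge h\sum_{b=1}^M\ \sum_{s=s_b+2}^t\mu_b(\sigma(s))\ge h\sum_{b=1}^M\E_a\left[X_{s_b}(a_b)-X_t(a_b)-1\right].
\]
Taking $t=N$ gives $\E_a[h\sum_b\nu_b]\le D_N+Mh$. Taking $t=s_M$ and using~\eqref{eq:sb} gives $\E_a[\sum_b\ell_b]\le3M$. All levels are at least $1/8$, so $\E_a[k-X_{s_1}(a_0)]\le8D_{s_1}\le10h$. Finally, $\E_a[L_{s_b}(a)]\le Ke^{bh+3}$ by~\eqref{eq:sb}.

Call $a$ \emph{good} if the following four conditions hold:
\begin{enumerate}
\item[(i)] $h\sum_b\nu_b\le(1+1/M)(D_N+Mh)$;
\item[(ii)] $k-X_{s_1}(a_0)\le20h$;
\item[(iii)] $\sum_b\ell_b\le30M^2$;
\item[(iv)] $L_{s_b}(a)\le10M^2Ke^{bh+3}$ for all $b\in[M]$.
\end{enumerate}
By Markov's inequality, (i) holds with probability at least $1/(M+1)$, and (ii) holds with probability at least $1/2$. These events are independent, since (ii) depends only on $a_0$ and (i) does not depend on it. Each of (iii) and (iv) fails with probability at most $1/(10M)$. Hence
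\begin{equation}\label{eq:good}
\Pr\nolimits_a[a\text{ is good}]\ge\frac1{4M}-\frac1{5M}=\frac1{20M}.
\end{equation}
Fix any good $a$. By (iv) and Lemma~\ref{lem:types}, every monitored pattern $Z$ that is completed by step $s_b$ satisfies
\begin{equation}\label{eq:cheap}
W(Z)\le bh+O(M^2\ln k)\le(b+1)h.
\end{equation}

\paragraph{Step 2: Almost all copies of $a_1$ remain.}
Let $\alpha=k-X_{s_1}(a_0)$ and $\beta=k-X_{s_1}(a_1)$. If $a_0=a_1$, then $\beta=\alpha$. Otherwise, apply~\eqref{eq:cheap} to the pattern $(k,k),(k-\alpha,k-\beta)$ on these two types. Using~\eqref{eq:gibbs} with $y=1/2$ and with $y=1/4$, we obtain
\[
2h\ge2k\ln2-H(k-\alpha,k-\beta)-H(\alpha,\beta)\ge(\alpha+\beta)\ln2-\alpha\ln4-\beta\ln\tfrac43=\beta\ln\tfrac32-\alpha\ln2.
\]
In both cases (ii) gives $\beta=O(h)$. Together with (iii), this yields
\begin{equation}\label{eq:first}
\nu_1=k-\beta-\ell_1\ge k-O(h).
\end{equation}

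\paragraph{Step 3: Choosing where to cut.}
Let $\bar\nu_b=\min\{\nu_1,\dots,\nu_b\}$ and $\Gamma=k\ln(e(M+1))$. We claim that some $b^*\in[M]$ satisfies
\begin{equation}\label{eq:cut}
\bar\nu_{b^*}\Gamma\le h\sum_{b=b^*}^M\nu_b.
\end{equation}
Suppose not, and let $\gamma=\lceil2\Gamma/h\rceil=O(M/\ln^2k)$. For every $b\le M-\gamma$ we then have $\bar\nu_b\Gamma>h\gamma\,\bar\nu_{b+\gamma}$, and so $\bar\nu_{b+\gamma}<\bar\nu_b/2$. Since $1+\gamma\lceil\log_2k\rceil\le M$, the integer $\bar\nu_M$ is zero. But then $b^*=M$ satisfies~\eqref{eq:cut}, a contradiction.

\paragraph{Step 4: Building a staircase.}
Let $b_0=1$, and let $b_1<\dots<b_q$ be the indices $b\in\{2,\dots,b^*\}$ with $\nu_b<\bar\nu_{b-1}$. Note that $0\le q\le M-1$. The types $a_{b_0},\dots,a_{b_q}$ are distinct, because their counts after step $s_M$ are distinct. Put $\rho_0=k$, and $\rho_j=\nu_{b_j}$ for $j\in[q]$. Define vectors with coordinates $0,\dots,q$ by
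\[
Z^0=k\one,\qquad Z^i_j=X_{s_{b_i}}(a_{b_j})\quad\text{for }i\in[q],\qquad
Y^i_j=\begin{cases}Z^i_j,&i<j,\\ \rho_j,&i\ge j.\end{cases}
\]
The sequence $Y$ satisfies the assumptions of Observation~\ref{obs:finish}. For $i\in[q]$, the pattern $(Z^0,\dots,Z^i)$ is monitored and is completed by step $s_{b_i}$.

We next compare $Y$ with $Z$. For $j\ge1$, the difference $Z^l_j-Y^l_j$ is zero for $l<j$, equals $\ell_{b_j}$ at $l=j$, and is non-negative and non-increasing in $l$ from then on. The difference $Y^l_0-Z^l_0$ starts at zero, is non-decreasing, and is at most $k-\nu_1$. Hence the vectors $Y^i$ and $Y^{l-1}-Y^l$ for $l\le i$ differ from their counterparts for $Z$ by a total of at most $2(k-\nu_1)+2\sum_b\ell_b=O(h)$, summed over all coordinates. By~\eqref{eq:W}, Lemma~\ref{lem:stable} and~\eqref{eq:cheap}, there is a positive $\Delta=O(h\ln k)$ such that
\[
\delta_i:=W(Y^0,\dots,Y^i)-(b_i-1)h\le\Delta\qquad\text{for }0\le i\le q.
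\]
Since $\delta_0=0$, summation by parts gives
\[
\sum_{i=1}^q\rho_{i-1}(\delta_i-\delta_{i-1})=\sum_{i=1}^q(\rho_{i-1}-\rho_i)\delta_i+\rho_q\delta_q\le k\Delta.
\]
We have $I(Y^{i-1},Y^i)=(b_i-b_{i-1})h+\delta_i-\delta_{i-1}$, and $\rho_j\le(k/\nu_1)\nu_{b_j}$ for all $j$. Thus Observation~\ref{obs:finish} implies
\[
c_Mk^2\le\frac k{\nu_1}\left(h\sum_{i=1}^q\nu_{b_{i-1}}(b_i-b_{i-1})+\nu_{b_q}\Gamma\right)+k\Delta\le\frac k{\nu_1}\,h\sum_{b=1}^M\nu_b+k\Delta.
\]
The second inequality uses $\nu_{b_{i-1}}\le\nu_b$ for $b_{i-1}\le b<b_i$, together with $\nu_{b_q}=\bar\nu_{b^*}$ and~\eqref{eq:cut}. By (i) and~\eqref{eq:first}, the right-hand side is at most
\[
(1+O(h/k))(1+1/M)(D_N+Mh)+k\Delta\le D_N+O(kh\ln k),
\]
where we used $D_N\le2k^2$ and $k/M\le h$.
\end{proof}

\subsection{General Algorithms: Hardness}\label{sec:hard}
We now turn any staircase into a hard instance. For one step, this is the instance of~\cite{EG} with different parameters.

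\begin{lemma}\label{lem:lower}
For all $1\le m\le k$, we have $\epsilon_k\ge\exp\left(-c_mk^2-O(m^2k\ln(k+1))\right)$.
\end{lemma}
\begin{proof}
Let $x$ be a staircase with at most $m$ steps and cost $c_m$. By decreasing $m$, we may assume that it has exactly $m$ steps. The instance has types $0,\dots,m$. Let $Z^i=\lceil kx^i\rceil$ (coordinatewise), $\rho_j=\lceil kr_j\rceil$, and $P_i=P(Z^0,\dots,Z^i)$. Then $1=P_0\ge\dots\ge P_m>0$. Set
\[
p_0=\frac{P_1}{2m},\qquad p_j=\frac{P_{j+1}}{P_j}\quad\text{for }1\le j<m,\qquad p_m=0,\qquad Q=P_m\prod_{j=0}^{m-1}p_j^{\rho_j}.
\]
A reward of type $j$ is zero with probability $p_j$, and otherwise equals $v_j$, where
\[
v_m=1,\qquad v_{i-1}=v_i+Q/P_i\quad\text{for }i\in[m].
\]
The prophet always gets at least $1$, and $\Pr[\opt\le v_i]=p_0\cdots p_{i-1}=P_i/(2m)$ for $i\in[m]$. Also, $\E[\opt]\le v_0\le1+mQ/P_m\le1+mp_0^k\le3/2$.

Let $t_i=N-|Z^i|$, and let \emph{phase} $i$ consist of steps $t_{i-1}+1,\dots,t_i$. Let $\mathcal E_i$ be the event that $X_{t_l}=Z^l$ for all $l\le i$, so that $\Pr[\mathcal E_i]=P_i$. Fix an algorithm, and let $\alpha_i$ be the probability that it stops in phase $i$, conditioned on $\mathcal E_i$. On $\mathcal E_i$, only types $j\ge i$ arrive in phase $i$. Thus
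\[
\Pr[\ALG\le v_i]\ge\alpha_iP_i.
\]
Conditioned on $\mathcal E_i$, the order of the remaining types is independent of everything that the algorithm knows up to step $t_i$. So the probability of stopping in phase $i$ is still $\alpha_i$ when we condition on $\mathcal E_m$. On $\mathcal E_m$, exactly $\rho_j$ copies of each type $j$ remain after phase $m$, and $\rho_m=0$. They are all zero with probability $Q/P_m$, and hence
\[
\Pr[\ALG=0]\ge\left(1-\sum_{i=1}^m\alpha_i\right)Q.
\]
Integrating the difference between the two CDFs gives
\begin{align*}
\E[\opt]-\E[\ALG]&=\Pr[\ALG=0]+\sum_{i=1}^m\frac Q{P_i}\left(\Pr[\ALG\le v_i]-\frac{P_i}{2m}\right)\\
&\ge\left(1-\sum_{i=1}^m\alpha_i\right)Q+\sum_{i=1}^m\alpha_iQ-\frac Q2=\frac Q2.
\end{align*}
Therefore $\epsilon_k\ge Q/3$.

It remains to estimate $Q$. Rounding changes each coordinate of each vector in~\eqref{eq:W} by at most one. By Lemmas~\ref{lem:types} and~\ref{lem:stable}, we get $\ln(1/P_i)\le k\,W(x^0,\dots,x^i)+O(m^2\ln(k+1))$. Consequently,
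\begin{align*}
\ln\frac1Q&=k\ln(2m)+\ln\frac1{P_m}+\sum_{i=1}^m(\rho_{i-1}-\rho_i)\ln\frac1{P_i}\\
&\le k\sum_{i=1}^m(\rho_{i-1}+1)\,I(x^{i-1},x^i)+O(m^2k\ln(k+1))\le k^2J(x)+O(m^2k\ln(k+1)).
\end{align*}
The last inequality uses $\rho_{i-1}+1\le kr_{i-1}+2$ and $W(x)\le H(x^0)=(m+1)\ln(m+1)$.
\end{proof}

\subsection{General Algorithms: The Constant}\label{sec:const}

\begin{lemma}\label{lem:const}
We have $0.815<c<1.0032$.
\end{lemma}
\begin{proof}
For the upper bound, consider the staircase
\[
(1,1,1,1),\quad(1,\,0.4,\,0.5,\,0.6),\quad(1,\,0.4,\,0.1,\,0.4),\quad(1,\,0.4,\,0.1,\,0).
\]
By~\eqref{eq:I}, the values of $I$ on its three steps are
\[
4\eta(\tfrac58)-2\eta(\tfrac25)-\ln2<0.6071,\qquad
\tfrac52\eta(\tfrac{19}{25})-\tfrac12\eta(\tfrac15)-\tfrac35\eta(\tfrac23)<0.7456,\qquad
\tfrac{19}{10}\eta(\tfrac{15}{19})<0.9779.
\]
Its cost is thus less than $0.6071+0.4\cdot0.7456+0.1\cdot0.9779<1.0032$.

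For the lower bound, let $x$ be any staircase with $m$ steps, and let $y_i=|x^i|/(m+1)\in(0,1]$. Write $\KL(p\|y)=p\ln\frac py+(1-p)\ln\frac{1-p}{1-y}$. By~\eqref{eq:I}, we have $I(x^{i-1},x^i)=\sum_jI_{i,j}$, where
\[
I_{i,j}=x^{i-1}_j\,\KL\left(\frac{x^i_j}{x^{i-1}_j}\,\middle\|\,\frac{y_i}{y_{i-1}}\right)\ge0.
\]
For $i>j$, this equals $r_j\ln(y_{i-1}/y_i)$. For the other terms, telescoping and the log-sum inequality give
\[
\sum_{i=1}^jI_{i,j}=r_j\ln\frac{r_j}{y_j}+\sum_{i=1}^j(x^{i-1}_j-x^i_j)\ln\frac{x^{i-1}_j-x^i_j}{y_{i-1}-y_i}\ge\KL(r_j\|y_j).
\]
Let $g(r)=\min\{1,r+r^2\}$, so that $r_{i-1}(r_0+\dots+r_{i-1})\ge g(r_{i-1})$ for all $i\in[m]$. Since $r_{i-1}\ge r_{j-1}$ for $i\le j$, we get
\begin{align}
J(x)&\ge\sum_{j=1}^mr_{j-1}\KL(r_j\|y_j)+\sum_{i=1}^mg(r_{i-1})\ln\frac{y_{i-1}}{y_i}\nonumber\\
&=\sum_{j=1}^m\left[r_{j-1}\KL(r_j\|y_j)+(g(r_{j-1})-g(r_j))\ln\frac1{y_j}\right].\label{eq:relax}
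\end{align}

Fix $y\in(0,1)$, and let $f(r)=\KL(r\|y)$. This function is convex and non-negative, and $f(r)-rf'(r)=\ln\frac{1-r}{1-y}$. For $0\le\beta\le\alpha<1$, convexity gives $2\int_\beta^\alpha f\le(\alpha-\beta)(f(\alpha)+f(\beta))$. Integrating by parts, we obtain
\begin{equation}\label{eq:trap}
\int_\beta^\alpha\ln\frac{1-r}{1-y}\,dr=2\int_\beta^\alpha f(r)\,dr-\alpha f(\alpha)+\beta f(\beta)\le\alpha f(\beta)-\beta f(\alpha)\le\alpha f(\beta).
\end{equation}

Let $\theta=(\sqrt5-1)/2$, so that $g'(r)=1+2r$ on $[0,\theta)$. All terms of~\eqref{eq:relax} are non-negative, and we keep only those with $r_j<\theta$. For such $j$ we have $y_j<1$. Apply~\eqref{eq:trap} with $y=y_j$, $\beta=r_j$ and $\alpha=\min\{r_{j-1},\theta\}$, and then apply~\eqref{eq:gibbs}. This shows that the $j$-th term is at least
\[
\int_\beta^\alpha\left[\ln(1-r)+\ln\frac1{1-y_j}+(1+2r)\ln\frac1{y_j}\right]dr\ge\int_\beta^\alpha\left[\ln(1-r)+H(1+2r,1)\right]dr.
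\]
These intervals tile $[0,\theta]$. Writing $G(s)=\frac{s^2}2\ln s-\frac{s^2}4$, we conclude that
\begin{align*}
J(x)&\ge\int_0^\theta H(1+2r,1)\,dr+\int_0^\theta\ln(1-r)\,dr\\
&=\frac{G(1+\sqrt5)-G(2)-G(\sqrt5)+G(1)}2-\big(\theta+(1-\theta)\ln(1-\theta)\big)>1.0664-0.2505.
\end{align*}
Hence $c\ge0.8159$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $m$ be large, and take $k=m^3$, so that $M=m$. Comparing Lemma~\ref{lem:upper} with Lemma~\ref{lem:lower} for $2m$ steps gives $c_m-c_{2m}=O(\ln^4m/m)$. Summing this bound over $m,2m,4m,\dots$ gives $c_m-c=O(\ln^4m/m)$.

For arbitrary large $k$, the same two lemmas with $m=M$ now give $\ln(1/\epsilon_k)=ck^2+O(k^{5/3}\ln^4k)$. Lemma~\ref{lem:const} provides the numerical bounds. In particular $c>0$, and so
\[
\sqrt{\ln(1/\epsilon_k)/c}=k+O(k^{2/3}\ln^4k).
\]
Every $\epsilon_k$ is positive by Lemma~\ref{lem:lower}, so the competition complexity $k$ tends to infinity as $\epsilon\to0$. The stated estimate follows from $\epsilon_k\le\epsilon\le\epsilon_{k-1}$.
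\end{proof}

\section{Order-Aware Algorithms}\label{sec:aware}
An algorithm that knows the order can react to an unlikely pattern before the pattern is completed. As a result, only the staircase with one step matters.

\begin{theorem}\label{thm:aware}
We have $\epsilon^{\mathrm{aw}}_k=4^{-(1+o(1))k^2}$. As $\epsilon\to0$, the $(1-\epsilon)$-competition complexity of order-aware algorithms is $(1+o(1))\sqrt{\ln(1/\epsilon)/\ln4}$.
\end{theorem}
\begin{proof}
The proof of Lemma~\ref{lem:lower} uses the algorithm's ignorance of the order only when it replaces conditioning on $\mathcal E_i$ by conditioning on $\mathcal E_m$. For $m=1$ these events coincide. Hence $\epsilon^{\mathrm{aw}}_k\ge\exp(-k^2\ln4-O(k\ln(k+1)))$ for every $k$.

For the other direction, keep the definitions of $L_t$, $D_t$ and $u_t$ from Section~\ref{sec:alg}. Let the algorithm use the level $\max\{u_t,\ln L_N-3\}$ in step $t+1$. Given $\sigma$, it rejects the first $t$ rewards with probability at most $e^{-D_t}$, so~\eqref{eq:Au} still holds. The weights of all $N$ rewards at level $u$ sum to $ku$. Therefore, given $\sigma$, the probability of selecting nothing is at most $e^{-D'}$, where
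\[
D'=\max\{D_N,\ k(\ln L_N-3)\}.
\]
The proof of Lemma~\ref{lem:dom} thus applies with $D'$ in place of $D_N$. It remains to show that $D'\ge(\ln4-o(1))k^2$ for every order.

This is clear if $D_N>2k^2$. Otherwise, let $a$ be any good tuple from the proof of Lemma~\ref{lem:weight}. By~\eqref{eq:first}, we have $\nu_1=k-o(k)$. By condition (i) and $Mh\ge k\ln^3k$, some $b$ has $\nu_b=o(k)$. In particular, $a_b\ne a_1$. The pattern $Z=((k,k),(\nu_1,\nu_b))$ on these two types is monitored and is completed by step $s_M$. By the continuity and homogeneity of $I$, it has $W(Z)=(\ln4+o(1))k$. Lemma~\ref{lem:types} now gives $\ln L_N(a)\ge(\ln4-o(1))k$. Averaging over $a$ and using~\eqref{eq:good}, we get
\[
\ln L_N\ge(\ln4-o(1))k-\ln(20MK)=(\ln4-o(1))k.
\]
This proves the estimate for $\epsilon^{\mathrm{aw}}_k$. The competition complexity follows from it as in Theorem~\ref{thm:general}.
\end{proof}

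\begin{thebibliography}{99}
\bibitem{AB} Y.~Azar and I.~Biran. Competition complexity of min-prophet inequalities. arXiv:2611.39782, 2026.
\bibitem{BCDEFV} J.~Brustle, J.~Correa, P.~D\"utting, T.~Ezra, M.~Feldman, and V.~Verdugo. The competition complexity of prophet inequalities. In \emph{EC}, pages 807--830, 2024.
\bibitem{BCDV} J.~Brustle, J.~Correa, P.~D\"utting, and V.~Verdugo. The competition complexity of dynamic pricing. \emph{Mathematics of Operations Research}, 2024.
\bibitem{BK} J.~Bulow and P.~Klemperer. Auctions versus negotiations. \emph{American Economic Review}, 86(1), 1996.
\bibitem{CHLT} Z.~Chen, Z.~Huang, D.~Li, and Z.~G. Tang. Prophet secretary and matching: the significance of the largest item. arXiv:2411.01191, 2024.
\bibitem{CSZ} J.~Correa, R.~Saona, and B.~Ziliotto. Prophet secretary through blind strategies. \emph{Mathematical Programming}, 190, 2021.
\bibitem{CT} T.~M. Cover and J.~A. Thomas. \emph{Elements of Information Theory}. Wiley, second edition, 2006.
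\bibitem{EHLM} H.~Esfandiari, M.~Hajiaghayi, V.~Liaghat, and M.~Monemizadeh. Prophet secretary. \emph{SIAM Journal on Discrete Mathematics}, 31(3), 2017.
\bibitem{EFGT} T.~Ezra, M.~Feldman, N.~Gravin, and Z.~G. Tang. ``Who is next in line?'' On the significance of knowing the arrival order in Bayesian online settings. arXiv:2202.09215, 2022.
\bibitem{EGcor} T.~Ezra and T.~Garbuz. The competition complexity of prophet inequalities with correlations. arXiv:2409.06868, 2024.
\bibitem{EG} T.~Ezra and T.~Garbuz. The competition complexity of prophet secretary. arXiv:2411.10892, 2024.
\bibitem{Rob} H.~Robbins. Statistical methods related to the law of the iterated logarithm. \emph{Annals of Mathematical Statistics}, 41(5), 1970.
\bibitem{Sin} N.~Singhal. The sharp prophet secretary inequality. arXiv:2612.26657, 2026.
\bibitem{Vil} J.~Ville. \emph{\'Etude critique de la notion de collectif}. Gauthier-Villars, 1939.
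\end{thebibliography}

\appendix
\section{Proofs of the Preliminary Claims}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:types}]
The rewards with types in $B$ arrive in uniformly random relative order. Condition on any history after which their remaining counts are $z$. The probability that these counts later equal $z'\le z$ is
\[
\prod_j\binom{z_j}{z'_j}\Big/\binom{|z|}{|z'|}.
\]
We use the standard estimate $e^{s\eta(l/s)}/(s+1)\le\binom sl\le e^{s\eta(l/s)}$ for integers $0\le l\le s$; see~\cite[Chapter~11]{CT}. By~\eqref{eq:I}, the probability above lies between $(k+1)^{-d}e^{-I(z,z')}$ and $(dk+1)e^{-I(z,z')}$. Since $dk+1\le(k+1)^d$, multiplying over the $q$ steps proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
On $[0,k]^d$ with $z_j>0$, we have $\partial H/\partial z_j=\ln(|z|/z_j)\in[0,\ln(dk/z_j)]$. Moving one coordinate by at most one therefore changes $H$ by at most $\int_0^1\ln(dk/s)\,ds=\ln(edk)$. One can pass from $z$ to $z'$ in $\sum_j\lceil|z_j-z'_j|\rceil$ such moves.
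\end{proof}

\begin{proof}[Proof of Observation~\ref{obs:finish}]
Append to each $Y^i$ a coordinate $q+1$ with value $\bar Y^i=|Y^i|/(q+1)$. In each step, this coordinate shrinks by the same factor as the total. By the last expression in~\eqref{eq:I}, no $I(Y^{i-1},Y^i)$ changes. Now add a final step that lowers the new coordinate to zero and keeps the others fixed. The value of $I$ on this step is $\bar Y^q\,H(q+1,1)\le k\ln(e(q+2))$. Dividing all vectors by $k$ gives a staircase with $q+1$ steps, and its cost is at least $c_{q+1}$.
\end{proof}

\end{document}
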